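\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Rp}{{\mathbb R^+}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\dom}{\mathrm{D}(A)}
\newcommand{\cdom}{\overline{\mathrm{D}(A)}}
\newcommand{\Gr}{\mathrm{Gr}(A)}
\newcommand{\DD}[1]{\mathbb{D}(\mathbb{R}^{+},\mathbb{R}^{#1})}
\newcommand{\var}[1]{\mathopen{\updownarrow}#1\mathclose{\updownarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

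\title{A Short Proof of Existence, Uniqueness and Stability\\
for Multivalued Monotone SDEs with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maticiuc, R\u{a}\c{s}canu and S\l omi\'{n}ski proved that a multivalued
stochastic differential equation (MSDE) with a maximal monotone operator, a
non-expansive jump rule and a semimartingale driver has a unique strong
solution. We give a short proof of this theorem, under the same hypotheses and
including the underlying Skorokhod problem. One logarithmic inequality gives
the growth bound, the convergence of the approximations and the uniqueness.
The driver is never decomposed and no moment is estimated. The same lemmas
also prove their stability theorem.
\end{abstract}

\noindent\textbf{AMS Classification subjects}: Primary: 60H20; Secondary: 34A60.
\smallskip

\noindent\textbf{Keywords or phrases}: Multivalued Stochastic Differential
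Equations; Maximal Monotone Operators; Skorokhod Problem; Condition (UT).

\section{Introduction}

Fix a maximal monotone operator $A$ on $\Rd$, with domain $\dom$ and graph
$\Gr$, and a non-expansive retraction $\Pi$ of $\Rd$ onto $\cdom$. This note
is about the MSDE
\begin{equation}\label{msde}
X_t+K_t=H_t+\int_0^t f(X_{s-})\,dZ_s,\qquad t\in\Rp .
\end{equation}
The data are an adapted c\`adl\`ag process $H$ starting in $\cdom$, an
$\Rd$-valued semimartingale $Z$ starting at $0$, and a function
$f:\Rd\to\Rd\otimes\Rd$. The unknown process $K$ has locally bounded variation
and keeps $X$ in $\cdom$. Its continuous part satisfies
$dK^c_t\in A(X_t)\,dt$ in a variational sense, and its jumps are dictated by
$\Pi$ (see Definition \ref{defSP}).

When $A$ is the normal cone of a convex set, (\ref{msde}) is a reflecting SDE.
Such equations were solved by H.~Tanaka \cite{Ta} for Brownian noise and by
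L.~S\l omi\'nski \cite{Sl} for semimartingales. General operators with
continuous noise were treated by A.~R\u{a}\c{s}canu \cite{Ra} and E.~C\'epa
\cite{Ce}. All these works require an interior point of the domain. For
Brownian noise, J.G.~Garrido, P.~P\'erez-Aros and M.~Staudigl \cite{GPS} have
recently dropped this requirement by modifying the notion of solution.

In the generality above, existence and uniqueness for (\ref{msde}) is due to
L.~Maticiuc, A.~R\u{a}\c{s}canu and L.~S\l omi\'nski
\cite[Theorem 3.1]{MRS}, and we know of no other proof. They take the
deterministic theory from their paper \cite{MRST} with M.~Topolewski. They
then reduce to bounded $H$ and $Z$, decompose $Z$, and prove moment estimates
up to and strictly before stopping times. A contraction argument gives
solutions on short stochastic intervals, which are pasted together. Finally, a
stochastic Gronwall lemma excludes explosion.

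We replace these stochastic steps by one estimate. Let $X$ and $\hat X$ be
driven by the same $H$ and $Z$, with integrands that differ by at most a
multiple of $\delta+|X-\hat X|$. Then $\log(1+|X-\hat X|^2/\delta^2)$ is
dominated by a multiple of $[Z]$ plus a stochastic integral whose integrand is
bounded independently of $\delta$. Such integrals are bounded in probability,
so $X-\hat X$ is of order $\delta$. The choice $\delta=1$ bounds the growth of
approximate solutions. Letting $\delta\to0$ shows that they converge, and that
every solution is their limit. Since the multiple may be random, local
Lipschitz continuity costs nothing extra.

The deterministic theory is also proved here, from one identity for Stieltjes
measures. No result of \cite{MRS} or \cite{MRST} is used. For existence and
uniqueness we quote only basic stochastic calculus and K\=omura's theorem on
the autonomous inclusion $-\dot x\in A(x)$.

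The ingredients have precedents. Passing from step inputs to general inputs is
the method of \cite{Ta,MRST}, and Lemma \ref{lemmeas}(b) is a form of Tanaka's
inequality, proved in the present setting in \cite{MRST}. An interior point is
used to bound the variation in \cite{Ta,Ra,Ce}; for discontinuous inputs of
the play operator see P.~Krej\v{c}\'{\i} and Ph.~Lauren\c{c}ot \cite{KL}.
Freezing the coefficient until it has moved by a given amount is the scheme of
K.~Bichteler \cite{Bi} and R.L.~Karandikar \cite{Ka}. G.~Lowther \cite{Lo}
solves unconstrained Lipschitz equations using only basic properties of the
stochastic integral. Logarithmic and other concave functions of the distance
between solutions appear in \cite{FZ,CD,CJ}. The tightness argument by step
integrands follows T.G.~Kurtz and P.~Protter \cite{KP}. Our contribution is to
combine these ideas so that the intermediate theory is no longer needed.

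Section 2 solves the Skorokhod problem, and Section 3 proves existence and
uniqueness for (\ref{msde}). That proof is complete at the end of Section 3.
Section 4 derives the other principal result of \cite{MRS}, the stability
theorem \cite[Theorem 4.1]{MRS}. The fixed-grid and Yosida approximations of
\cite{MRS} are not discussed.

We write $\DD{d}$ for the space of c\`adl\`ag functions, $|\cdot|$ for the
Euclidean norm of a vector or matrix, and $\|y\|_T=\sup_{t\le T}|y_t|$. The
variation of $k$ on $[0,T]$ is $\var{k}_T$, and
$k^c_t=k_t-\sum_{0<s\le t}\Delta k_s$. The integral $\int_s^t$ is over
$(s,t]$. For random variables $\gamma_n$ and constants $\delta_n>0$, the
notation $\gamma_n=\OP(\delta_n)$ means that $\{\gamma_n/\delta_n\}$ is
bounded in probability. Uniform convergence on compact intervals in
probability is abbreviated to ucp. Filtrations satisfy the usual conditions.

\section{Preliminaries. The deterministic Skorokhod problem}

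The following hypotheses are in force throughout.
\begin{description}
\item[(H1)] $A$ is maximal monotone and $\dom$ has an interior point.
\item[(H2)] $\Pi:\Rd\to\cdom$ fixes every point of $\cdom$, and
$|\Pi(z)-\Pi(z')|\le|z-z'|$ for all $z,z'\in\Rd$.
\end{description}

\begin{definition}[\cite{MRST}]\label{defSP}{\rm
Let $y\in\DD{d}$ with $y_0\in\cdom$. A pair $(x,k)$ of c\`adl\`ag functions
solves the Skorokhod problem with input $y$ if
\begin{description}
\item[(i)] $x=y-k$ takes values in $\cdom$, $k_0=0$, and $k$ has locally
bounded variation;
\item[(ii)] $\int_s^t\langle x_u-\alpha,dk^c_u-\beta\,du\rangle\ge0$ for all
$0\le s<t$ and $(\alpha,\beta)\in\Gr$;
\item[(iii)] $x_t=\Pi(x_{t-}+\Delta y_t)$ whenever $\Delta k_t\ne0$.
\end{description}}
\end{definition}

Under (i) we have $x_{t-}+\Delta y_t=x_t+\Delta k_t$, so (iii) is equivalent to
\begin{equation}\label{jump}
x_t=\Pi(x_t+\Delta k_t),\qquad t>0 .
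\end{equation}
Inequalities between differentials below are inequalities between measures on
$(0,\infty)$.

\begin{lemma}\label{lemmeas}
{\rm(a)} If $(x,k)$ satisfies {\rm(i)} and {\rm(iii)}, then {\rm(ii)} is
equivalent to
\begin{equation}\label{one}
d|k|^2\le2\langle y-\alpha,dk\rangle-2\langle x-\alpha,\beta\rangle\,dt,
\qquad(\alpha,\beta)\in\Gr .
\end{equation}
{\rm(b)} If $(x,k)$ and $(x',k')$ are solutions with inputs $y$ and $y'$, then
\begin{equation}\label{two}
d|k-k'|^2\le2\langle y-y',d(k-k')\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $v,l$ be c\`adl\`ag, with $l$ of locally bounded variation, and put
$u=v-l$. Since $d|l|^2=\langle 2l-\Delta l,dl\rangle$,
\begin{equation}\label{ident}
2\langle v,dl\rangle-d|l|^2
=2\langle u,dl^c\rangle+\sum_{s>0}\big(|u_s+\Delta l_s|^2-|u_s|^2\big)\delta_s ,
\end{equation}
where $\delta_s$ is the unit mass at $s$. Take $(v,l)=(y-\alpha,k)$ for (a)
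and $(v,l)=(y-y',k-k')$ for (b). In both cases the atoms are nonnegative, by
(\ref{jump}) and (H2). A signed measure is nonnegative exactly when its atomic
and diffuse parts are, and (a) follows.

For (b) it remains to show that $\langle x-x',dk^c-dk'^c\rangle\ge0$. Let
$q,p,p'$ be the densities of $dt,dk^c,dk'^c$ with respect to
$\nu=dt+d\var{k^c}+d\var{k'^c}$. Apply (ii) to a countable dense subset of
$\Gr$. We find that, for $\nu$-a.e.\ $t$,
\[
\langle x_t-\alpha,p_t-q_t\beta\rangle\ge0,\qquad
\langle x'_t-\alpha,p'_t-q_t\beta\rangle\ge0
\qquad\text{for all }(\alpha,\beta)\in\Gr .
\]
If $q_t>0$, maximality gives $p_t/q_t\in A(x_t)$ and $p'_t/q_t\in A(x'_t)$,
and we use monotonicity. If $q_t=0$, we let $\alpha\to x'_t$ in the first
inequality and $\alpha\to x_t$ in the second, and add. In either case
$\langle x_t-x'_t,p_t-p'_t\rangle\ge0$.
\end{proof}

Integrating (\ref{two}) gives
\begin{equation}\label{holder}
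\|k-k'\|_T^2\le2\|y-y'\|_T\,(\var{k}_T+\var{k'}_T),
\end{equation}
so we need a bound on the variation. For c\`adl\`ag $y$ and $r>0$, let
$N_r(y,T)<\infty$ be the least number of intervals (of any type) in a
partition of $[0,T]$ such that $|y_s-y_t|<r$ whenever $s,t$ lie in the same
interval. Clearly
\begin{equation}\label{pert}
N_r(y',T)\le N_{r/2}(y,T)\qquad\text{if }\|y-y'\|_T\le r/4 .
\end{equation}
Replace $y$ on each interval of such a partition by one of its values there.
If $k$ is c\`adl\`ag of locally bounded variation, then
$|dk(J)|\le2\|k\|_T$ for every interval $J\subset(0,T]$. Hence
\begin{equation}\label{int}
\Big|\int_s^t\langle y,dk\rangle\Big|
\le r\var{k}_t+2N_r(y,T)\|y\|_T\|k\|_T,\qquad0\le s\le t\le T .
\end{equation}

\begin{lemma}\label{lemvar}
There are $r,C>0$, depending only on $A$, such that every solution satisfies
\[
\var{k}_T\le C\big[(1+T)\,N_r(y,T)\,(1+\|y\|_T)\big]^2,\qquad T\in\Rp .
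\]
\end{lemma}

\begin{proof}
Let $a$ be an interior point of $\dom$. Choose $r>0$ so that the $2d$ points
$a\pm2r\sqrt d\,e_i$ lie in $\dom$. Call them $\alpha_j$ and pick
$\beta_j\in A(\alpha_j)$. By (\ref{one}), with $c$ depending only on these
choices,
\[
d|k|^2+2\langle\alpha_j-a,dk\rangle\le2\langle y-a,dk\rangle+c(1+|x|)\,dt .
\]
We have $\max_j\langle\alpha_j-a,p\rangle\ge2r|p|$ for all $p\in\Rd$. Passing
to densities and maximizing over $j$, we may therefore replace the second term
on the left by $4r\,d\var{k}$. Now integrate, apply (\ref{int}) to $y-a$, and
use $|x|\le|y|+|k|$. This gives
\[
|k_t|^2+2r\var{k}_t\le B\,(1+\|k\|_T),\qquad t\le T,
\]
where $B=c'(1+T)N_r(y,T)(1+\|y\|_T)$ and $c'\ge1$ depends only on $A$. Taking
the supremum over $t$ yields $\|k\|_T\le B+1$, and then
$2r\var{k}_T\le B(B+2)\le3B^2$.
\end{proof}

For c\`adl\`ag $y$ and $\eps>0$ define a step function $y^{(\eps)}$ by
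\begin{equation}\label{step}
\sigma_0=0,\quad
\sigma_{j+1}=\inf\{t>\sigma_j:|y_t-y_{\sigma_j}|\ge\eps\},\quad
y^{(\eps)}=y_{\sigma_j}\ \text{ on }[\sigma_j,\sigma_{j+1}).
\end{equation}
Then $\sigma_j\to\infty$ and $|y-y^{(\eps)}|<\eps$.

\begin{proposition}\label{propSP}
Each input $y\in\DD{d}$ with $y_0\in\cdom$ has exactly one solution $(x,k)$.
The map $\Gamma:y\mapsto x$ is continuous for locally uniform convergence, and
$\Gamma(y)$ on $[0,T]$ depends only on $y$ on $[0,T]$. If $Y$ is an adapted
c\`adl\`ag process with $Y_0\in\cdom$, then $\Gamma(Y)$ is adapted.
\end{proposition}

\begin{proof}
Uniqueness and the statement about $[0,T]$ follow from (\ref{holder}).

{\it Step 1. Limits of solutions.} Suppose that $y^n\to y$ locally uniformly
and that $y^n$ has a solution $(x^n,k^n)$. By (\ref{pert}) and Lemma
\ref{lemvar}, $\sup_n\var{k^n}_T<\infty$ for each $T$. By (\ref{holder}),
$(x^n,k^n)$ converges locally uniformly to a pair $(x,k)$, which satisfies (i)
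and (\ref{jump}). Moreover,
\[
\int_s^t\langle y^n-y,dk^n\rangle\to0,\qquad
\int_s^t\langle y-\alpha,d(k^n-k)\rangle\to0,
\]
the latter by (\ref{int}) with $r$ arbitrarily small. Hence (\ref{one}),
integrated over $(s,t]$, passes to the limit. By Lemma \ref{lemmeas}(a),
$(x,k)$ is a solution with input $y$.

{\it Step 2. Existence.} K\=omura's theorem \cite[Th\'eor\`eme 3.1]{Br} states
that for $z\in\dom$ there is a Lipschitz function $x:\Rp\to\dom$ with $x_0=z$
and $-\dot x_t\in A(x_t)$ a.e. By monotonicity, $(x,z-x)$ is a solution with
the constant input $z$. By Step 1, every constant input $z\in\cdom$ has a
solution, say $x_t=S_tz$, and $S_tz$ is continuous in $(t,z)$. Consequently a
step input $y$, constant on intervals $[t_j,t_{j+1})$ with $t_0=0$ and
$t_j\to\infty$, has the solution
\begin{equation}\label{explicit}
\begin{gathered}
x_t=S_{t-t_j}z_j,\qquad t\in[t_j,t_{j+1}),\\
z_0=y_0,\qquad z_{j+1}=\Pi\big(S_{t_{j+1}-t_j}z_j+y_{t_{j+1}}-y_{t_j}\big).
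\end{gathered}
\end{equation}
Since $y^{(1/n)}\to y$ uniformly, Step 1 gives existence for every input, as
well as the continuity of $\Gamma$. For an adapted $Y$ the times (\ref{step})
are stopping times. So $\Gamma(Y^{(1/n)})$ is adapted by (\ref{explicit}), and
so is its limit $\Gamma(Y)$.
\end{proof}

\section{Strong solutions of MSDEs}

Fix a stochastic basis $(\Omega,\mathcal F,\Pp,(\mathcal F_t)_{t\ge0})$, an
adapted c\`adl\`ag process $H$ with $H_0\in\cdom$, and a semimartingale $Z$
with $Z_0=0$. Put $[Z]=\sum_i[Z^i,Z^i]$. By an \emph{integrand} we mean an
adapted c\`adl\`ag process $\xi$ whose values are matrices with $d$ columns.
We write
\[
\xi\cdot Z=\int_0^{\cdot}\xi_{s-}\,dZ_s,\qquad
\Phi(\xi)=\Gamma(H+\xi\cdot Z),
\]
the second notation being used for $d\times d$ matrices.

\begin{definition}{\rm
A pair $(X,K)$ of adapted c\`adl\`ag processes is a strong solution of
(\ref{msde}) if almost all of its paths solve the Skorokhod problem with input
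$H+f(X)\cdot Z$. Equivalently, $X=\Phi(f(X))$ and $K=H+f(X)\cdot Z-X$.}
\end{definition}

The map $\xi\mapsto\xi\cdot Z$ is linear and ucp-continuous
\cite[Chapter II, Section 4]{Pr}. A sequence of random variables is $\OP(1)$
exactly when its product with every null sequence of constants tends to $0$ in
probability. Therefore
\begin{equation}\label{bdd}
\|\xi^n\|_T=\OP(1)\quad\Longrightarrow\quad\|\xi^n\cdot Z\|_T=\OP(1).
\end{equation}
This is the only stochastic estimate that the following lemma needs.

\begin{lemma}\label{lemlog}
Let $X^n=\Phi(\xi^n)$ and $\hat X^n=\Phi(\hat\xi^n)$. Suppose that, for some
constants $\delta_n>0$ and random variables $G_n=\OP(1)$,
\[
|\xi^n_t-\hat\xi^n_t|\le G_n\,(\delta_n+|X^n_t-\hat X^n_t|),\qquad t\le T .
\]
Then $\|X^n-\hat X^n\|_T=\OP(\delta_n)$.
\end{lemma}

\begin{proof}
We drop the index $n$. Put $\eta=\xi-\hat\xi$, $W=\eta\cdot Z$, $U=X-\hat X$
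and $l=W-U$. Thus $W$ is the difference of two inputs and $l$ is the
difference of their bounded variation terms. By (\ref{two}), the process
$m=2\int_0^\cdot\langle W,dl\rangle-|l|^2$ is nondecreasing. Integration by
parts gives
\[
d|W|^2=2\langle W_-,dW\rangle+d[W],\qquad
d\langle W,l\rangle=\langle W,dl\rangle+\langle l_-,dW\rangle .
\]
Hence $V=\delta^2+|U|^2$ is a semimartingale with $V_0=\delta^2$ and
\[
dV=2\langle U_-,dW\rangle+d[W]-dm .
\]
The logarithm is concave, so the second order term and the jump terms in
It\^o's formula for $\log V$ are nonpositive. Also $d[W]\le|\eta_-|^2\,d[Z]$,
and by hypothesis $|\eta|^2\le2G^2V$ on $[0,T]$. With the row vector
$\theta=U^{\top}\eta/V$ we obtain
\begin{equation}\label{log}
\log\Big(1+\frac{|U_t|^2}{\delta^2}\Big)\le\int_0^t\frac{dV_s}{V_{s-}}
\le2(\theta\cdot Z)_t+2G^2[Z]_T,\qquad t\le T .
\end{equation}
Since $\|\theta\|_T\le\sqrt2\,G$, the supremum of the right-hand side over
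$t\le T$ is $\OP(1)$ by (\ref{bdd}).
\end{proof}

The assumptions on the coefficient are those of \cite{MRS}.
\begin{description}
\item[(H3)] $f$ is continuous and $|f(x)|\le L(1+|x|)$ for all $x\in\Rd$.
\item[(H4)] For each $R\in\N$, $f$ is Lipschitz on the ball $B(0,R)$, with
some constant $L_R$.
\end{description}

\begin{theorem}[\protect{\cite[Theorem 3.1]{MRS}}]\label{main}
Under {\rm(H1)--(H4)}, the MSDE {\rm(\ref{msde})} has exactly one strong
solution $(X,K)$, up to indistinguishability.
\end{theorem}

\begin{proof}
{\it Step 1. Approximate solutions.} Put $g_n=f/(1+|f|/n)$. This function is
continuous, $|g_n|\le n\wedge|f|$, and $|f-g_n|\le|f|^2/n$. For fixed $n$ we
construct an integrand $\xi^n$ such that
\begin{equation}\label{approx}
|\xi^n-g_n(X^n)|\le1/n,\qquad\text{where }X^n=\Phi(\xi^n).
\end{equation}
Let $\tau_0=0$ and $c_0=g_n(H_0)$. Given $\tau_i,c_i$ for $i\le j$, let
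$X^{[j]}$ be the image under $\Phi$ of the integrand that equals $c_i$ on
$[\tau_i,\tau_{i+1})$ for $i<j$ and equals $c_j$ on $[\tau_j,\infty)$. Set
\[
\tau_{j+1}=\inf\{t>\tau_j:|g_n(X^{[j]}_t)-c_j|\ge1/n\},\qquad
c_{j+1}=g_n(X^{[j]}_{\tau_{j+1}}),
\]
with $c_{j+1}=0$ if $\tau_{j+1}=\infty$. The process
$\phi=\sum_jc_j\one_{(\tau_j,\tau_{j+1}]}$ is predictable and bounded, so
$X^n=\Gamma(H+\int_0^\cdot\phi\,dZ)$ is c\`adl\`ag on all of $\Rp$. By
Proposition \ref{propSP}, it agrees with $X^{[j]}$ on $[0,\tau_{j+1}]$. Thus,
for finite stopping times, $c_j=g_n(X^n_{\tau_j})$ and
$|c_{j+1}-c_j|\ge1/n$. Since $g_n(X^n)$ has left limits, this forces
$\tau_j\to\infty$ a.s. Hence $\xi^n=\sum_jc_j\one_{[\tau_j,\tau_{j+1})}$ is an
integrand, and it satisfies (\ref{approx}).

{\it Step 2. Growth.} Let $\bar X=\Phi(0)=\Gamma(H)$. By (\ref{approx}) and
(H3), for $t\le T$,
\[
|\xi^n_t|\le(1+L)(1+\|\bar X\|_T)\,(1+|X^n_t-\bar X_t|).
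\]
Lemma \ref{lemlog} with $\hat\xi^n=0$ and $\delta_n=1$ gives
$\|X^n\|_T=\OP(1)$. Furthermore
$\|\xi^n-f(X^n)\|_T\le(1+\|f(X^n)\|_T^2)/n$. So, for every $T$,
\begin{equation}\label{good}
\|X^n\|_T=\OP(1),\qquad\|\xi^n-f(X^n)\|_T=\OP(1/n).
\end{equation}

{\it Step 3. Comparison.} Let $\hat\xi^n$ and $\hat X^n=\Phi(\hat\xi^n)$ be
any other sequence with the properties (\ref{good}). Let $R_n$ be the least
integer exceeding $\|X^n\|_T$ and $\|\hat X^n\|_T$. Then $R_n=\OP(1)$, hence
$L_{R_n}=\OP(1)$. The hypothesis of Lemma \ref{lemlog} holds with
$\delta_n=1/n$ and
\[
G_n=L_{R_n}+n\|\xi^n-f(X^n)\|_T+n\|\hat\xi^n-f(\hat X^n)\|_T .
\]
Therefore
\begin{equation}\label{comp}
\|X^n-\hat X^n\|_T=\OP(1/n),\qquad T\in\Rp .
\end{equation}

{\it Step 4. Conclusion.} We may take $\hat\xi^n=\xi^{m_n}$ with arbitrary
$m_n\ge n$. So (\ref{comp}) shows that $\{X^n\}$ is Cauchy in ucp, and it
converges to an adapted c\`adl\`ag process $X$. By (\ref{good}),
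$\xi^n\to f(X)$ in ucp, hence $\xi^n\cdot Z\to f(X)\cdot Z$ in ucp. Along a
subsequence these convergences are a.s.\ locally uniform, and the continuity
of $\Gamma$ gives $X=\Phi(f(X))$. This proves existence.

If $(\hat X,\hat K)$ is any strong solution, the constant sequence
$\hat\xi^n=f(\hat X)$ satisfies (\ref{good}). By (\ref{comp}),
$X^n\to\hat X$ in ucp. Hence $\hat X=X$, and $\hat K$ is then determined by
(\ref{msde}).
\end{proof}

\section{Stability of solutions of MSDEs}

Now the data $H^n$, $Z^n$ and the stochastic basis depend on $n$, with
$H^n_0\in\cdom$ and $Z^n_0=0$. Tightness and convergence in law refer to the
Skorokhod topology $J_1$. We use Stricker's condition, in the form given in
\cite{JMP}.
\begin{description}
\item[(UT)] For each $T$, the variables $\int_0^TU_s\,dZ^n_s$ are bounded in
probability, as $n$ ranges over $\N$ and $U$ over the elementary
$(\mathcal F^n_t)$-predictable processes with $|U|\le1$.
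\end{description}
We recall two standard consequences of (UT); see \cite{JMP}, \cite{KP} or
\cite[Chapter VI, Section 6]{JS}.
\begin{description}
\item[(F1)] For each $T$,
$\rho_T(c):=\sup_n\sup_{|\xi|\le1}\Pp(\|\xi\cdot Z^n\|_T>c)\to0$ as
$c\to\infty$, where $\xi$ runs over $(\mathcal F^n_t)$-integrands of a fixed
size.
\item[(F2)] Let $V^n$ and $\xi^n$ be adapted and c\`adl\`ag, and let
$(V^n,\xi^n,Z^n)\to(V,\xi,Z)$ in law. Then $Z$ is a semimartingale for the
augmented filtration generated by $(V,\xi,Z)$, and
$(V^n,\xi^n,Z^n,\xi^n\cdot Z^n)\to(V,\xi,Z,\xi\cdot Z)$ in law.
\end{description}
Cutting off $\xi^n$ when it first exceeds a large constant, we see from (F1)
that (\ref{bdd}) holds with $Z^n$ in place of $Z$. In particular
$[Z^n]_T=|Z^n_T|^2-2\int_0^T\langle Z^n_-,dZ^n\rangle=\OP(1)$. Hence
(\ref{log}) proves \emph{Lemma \ref{lemlog} also for varying data
$(H^n,Z^n)$ under} (UT).

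\begin{lemma}\label{lemJ1}
Let $\lambda_n$ be increasing homeomorphisms of $\Rp$, and let $y^n,y$ be
inputs. If $\lambda_n\to\mathrm{id}$ and $y^n\circ\lambda_n\to y$ locally
uniformly, then $\Gamma(y^n)\circ\lambda_n\to\Gamma(y)$ locally uniformly.
\end{lemma}

\begin{proof}
Fix $T$ and $\eps\le r/4$, with $r$ as in Lemma \ref{lemvar}. Put
$w=y^{(\eps)}$ and $w^n=w\circ\lambda_n^{-1}$. The step functions $w^n$ have
the same successive values as $w$, and their jump times converge to those of
$w$. By (\ref{explicit}) and the continuity of $S$ and $\Pi$,
$\|\Gamma(w^n)\circ\lambda_n-\Gamma(w)\|_T\to0$.

The supremum norm and $N_r$ are invariant under time changes. So by
(\ref{pert}) and Lemma \ref{lemvar}, for large $n$ the variation terms of
$y^n,w^n$ on $[0,\lambda_n(T)]$ and of $y,w$ on $[0,T]$ are bounded by a
constant depending only on $A$, $y$ and $T$. Now (\ref{holder}) gives, for
large $n$,
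\[
\|\Gamma(y^n)-\Gamma(w^n)\|_{\lambda_n(T)}+\|\Gamma(y)-\Gamma(w)\|_T
\le C'\sqrt\eps ,
\]
with $C'$ independent of $n$ and $\eps$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

Let $M_\eps(y,T)$ be the number of times $\sigma_j$ in (\ref{step}) that lie
in $[0,T]$. An interval on which all increments of $y$ are smaller than $\eps$
contains at most one of them. Hence
\begin{equation}\label{MN}
N_{2\eps}(y,T)\le M_\eps(y,T)\le N_\eps(y,T).
\end{equation}
We say that a sequence $\{Y^n\}$ of c\`adl\`ag processes has \emph{bounded
oscillation} if $\|Y^n\|_T$ and $M_\eps(Y^n,T)$ are $\OP(1)$ for all $T,\eps$.
By (\ref{MN}) we may test this with $N_\eps$ instead. Taking common
refinements of partitions shows that the property is preserved by sums.

Let $\omega'_T(y,\delta)$ be the usual c\`adl\`ag modulus. A sequence
$\{Y^n\}$ is tight exactly when, for all $T,\gamma>0$, $\|Y^n\|_T=\OP(1)$ and
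\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Pp(\omega'_T(Y^n,\delta)>\gamma)=0
\]
(see \cite[Theorem VI.3.21]{JS}). Tight sequences have bounded oscillation,
because $\omega'_T(y,\delta)<\eps$ implies $N_\eps(y,T)\le T/\delta+2$.

\begin{lemma}\label{lemosc}
Assume {\rm(UT)}, and let $I^n=\xi^n\cdot Z^n$, where $\|\xi^n\|_T=\OP(1)$ for
every $T$.
\begin{enumerate}
\item[\rm(i)] $\{I^n\}$ has bounded oscillation.
\item[\rm(ii)] If $\{\xi^n\}$ has bounded oscillation and $\{(H^n,Z^n)\}$ is
tight, then $\{(I^n,H^n,Z^n)\}$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{bdd}), $\|I^n\|_T=\OP(1)$. Write $I=I^n$, and let $\sigma_j$ be
the times (\ref{step}) of $I$. Integration by parts on each interval
$(\sigma_j,\sigma_{j+1}]$ gives
\[
\eps^2(M_\eps(I,T)-1)\le\sum_j|I_{\sigma_{j+1}\wedge T}-I_{\sigma_j\wedge T}|^2
=2\int_0^T\langle I_--I^{(\eps)}_-,dI\rangle+[I]_T .
\]
The right-hand side is $\OP(1)$, by (\ref{bdd}) and
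$[I]_T\le\|\xi^n\|_T^2[Z^n]_T$.

(ii) Let $\zeta^n=(\xi^n)^{(\eps)}$. For $s<t\le T$, the increment of
$\zeta^n\cdot Z^n$ over $(s,t]$ is a sum of at most $M_\eps(\xi^n,T)$ terms.
Each is a value of $\xi^n$ times an increment of $Z^n$ within $[s,t]$. Hence
\begin{align*}
\omega'_T((I^n,H^n,Z^n),\delta)\le{}&2\|(\xi^n-\zeta^n)\cdot Z^n\|_T\\
&+\big(1+M_\eps(\xi^n,T)\|\xi^n\|_T\big)\,\omega'_T((H^n,Z^n),\delta).
\end{align*}
The factor in the last line is $\OP(1)$, and $|\xi^n-\zeta^n|\le\eps$. So
\[
\lim_{\delta\to0}\limsup_{n\to\infty}
\Pp\big(\omega'_T((I^n,H^n,Z^n),\delta)>\gamma\big)\le\rho_T(\gamma/(4\eps)),
\]
and the right-hand side tends to $0$ with $\eps$.
\end{proof}

A \emph{weak solution} of (\ref{msde}) is a solution on some stochastic basis,
whose driving pair has the law of $(H,Z)$. Weak uniqueness means that $(X,K)$
has the same law for all weak solutions. As in \cite{MRS}, we assume:
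\begin{description}
\item[(H5)] The functions $f^n$ satisfy (H3) with a common constant $L$, and
$f^n\to f$ uniformly on compact sets.
\end{description}

\begin{theorem}[\protect{\cite[Theorem 4.1]{MRS}}]\label{stab}
Assume {\rm(H1), (H2), (H5)} and {\rm(UT)}. Let $(X^n,K^n)$ solve
{\rm(\ref{msde})} with data $(f^n,H^n,Z^n)$, and let $(H^n,Z^n)\to(H,Z)$ in
law in $\DD{2d}$. Then
\begin{enumerate}
\item[\rm(i)] $\{(X^n,K^n,H^n,Z^n)\}$ is tight in $\DD{4d}$, and each of its
limit points is a weak solution of {\rm(\ref{msde})};
\item[\rm(ii)] if weak uniqueness holds, then $(X^n,K^n)$ converges in law in
$\DD{2d}$ to the weak solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\xi^n=f^n(X^n)$ and $Y^n=H^n+\xi^n\cdot Z^n$. Since $\{H^n\}$ has bounded
oscillation, Lemma \ref{lemvar} gives $\|\Gamma(H^n)\|_T=\OP(1)$. Apply Lemma
\ref{lemlog} with $\hat\xi^n=0$, $\delta_n=1$ and
$G_n=L(1+\|\Gamma(H^n)\|_T)$. It shows that $\|X^n\|_T$, and hence
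$\|\xi^n\|_T$, is $\OP(1)$.

By Lemma \ref{lemosc}(i), $\{Y^n\}$ has bounded oscillation, so
$\var{K^n}_T=\OP(1)$ by Lemma \ref{lemvar}. Since
$M_\eps(K^n,T)\le1+\var{K^n}_T/\eps$, the sequences $\{K^n\}$ and
$\{X^n=Y^n-K^n\}$ have bounded oscillation. So does $\{\xi^n\}$, because the
$f^n$ are uniformly equicontinuous on each ball. By Lemma \ref{lemosc}(ii),
$\{(Y^n,H^n,Z^n)\}$ is tight. By Lemma \ref{lemJ1}, the map
\[
(y,h,z)\mapsto(\Gamma(y),\,y-\Gamma(y),\,h,\,z)
\]
is $J_1$-continuous on the closed set $\{y_0\in\cdom\}$. Therefore
$\{(X^n,K^n,H^n,Z^n)\}$ is tight.

Let $(X,K,H,Z)$ be the limit in law along a subsequence. By Lemma \ref{lemJ1}
the relation $x=\Gamma(x+k)$ is closed, so $X=\Gamma(X+K)$. By (H5),
$\|\xi^n-f(X^n)\|_T\to0$ in probability, so $\xi^n\to f(X)$ jointly with the
other components. By (F2), $Z$ is a semimartingale for the filtration of
$(X,K,H,Z)$, and the identity $X^n+K^n=H^n+\xi^n\cdot Z^n$ becomes
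$X+K=H+f(X)\cdot Z$ in the limit. This proves (i). Under weak uniqueness all
limit points of $\{(X^n,K^n)\}$ have the same law, which gives (ii).
\end{proof}

\begin{corollary}[\protect{\cite[Corollary 4.2]{MRS}}]
Under {\rm(H1)--(H3)}, the MSDE {\rm(\ref{msde})} has a weak solution.
\end{corollary}

\begin{proof}
Mollifications $f^n$ of $f$ satisfy (H4), and (H5) with the constant $2L$. The
constant sequence $Z^n=Z$ satisfies (UT). Apply Theorem \ref{main} to each
$f^n$, and then Theorem \ref{stab}(i).
\end{proof}

\end{document}
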